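\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{note}{Note}
\newtheorem*{qnA}{Question A}
\newtheorem*{qnB}{Question B}
\newtheorem*{qnC}{Question C}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\Sph{\mathcal S}
\def\Q{\mathcal Q}
\def\d{{\rm d}}
\def\e{\varepsilon}
\def\Re{\operatorname{Re}}
\DeclareMathOperator\Spin{Spin}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\OO{O}
\DeclareMathOperator\Span{Span}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Tr{Tr}

\begin{document}

\title{Embedded Associative Circle Bundles in the 7-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
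\noindent We prove that every oriented circle bundle over a compact oriented surface embeds in the round 7-sphere as an associative submanifold whose cone is not complex, special Lagrangian or coassociative. Each bundle has such embeddings of arbitrarily large volume, moving in families of arbitrarily large dimension. We then show that Lotay's homogeneous example $A_3$ begins an explicit infinite sequence of embedded associative 3-spheres, and that its moduli space is smooth of dimension 34, which answers a question of Kawai. Finally, over every compact Riemann surface we construct embedded associative 3-folds with a non-trivial circle of global isometric deformations.
\end{abstract}

\section{Introduction}

An oriented 3-fold in the unit sphere $\Sph^7\subseteq\R^8$ is \emph{associative} when the cone over it is calibrated by the Cayley form of Harvey and Lawson \cite{HL}. Associative 3-folds are minimal, and the compact embedded ones model the isolated conical singularities of Cayley 4-folds.

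Older geometries supply examples, namely the links of complex and special Lagrangian cones in $\C^4$ and of coassociative cones in $\R^7$. We call a compact connected associative 3-fold \emph{genuine} if its cone spans $\R^8$ and is neither complex nor Lagrangian for any orthogonal complex structure on $\R^8$. This excludes all three sources, even up to the action of $\OO(8)$. (Cayley cones of the form $\R\times N$ have singular links unless they are planes.)

\subsection{Motivation and summary}

Lotay \cite[Theorem 1.1]{Lotay} classified the associative orbits of closed 3-dimensional subgroups of $\Spin(7)$ which do not lie in a totally geodesic $\Sph^6$. There are three, and just one of them, a 3-sphere called $A_3$, does not come from the older geometries. Kawai \cite{Kawai2} later described $A_3$ as the only known example with this property. This suggests our first question.

\begin{qnA}
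Which compact 3-manifolds embed in $\Sph^7$ as genuine associative 3-folds, and in how many ways?
\end{qnA}

An associative 3-fold is \emph{ruled} if it is fibred by oriented great circles. A compact ruled associative 3-fold is thus an oriented circle bundle over a compact oriented surface. We show that there is no other topological restriction.

\begin{thm}\label{mainthm}
Let $\Sigma$ be any compact Riemann surface and let $e$ be any integer. There is a sequence of compact embedded associative 3-folds in $\Sph^7$ such that:
\begin{itemize}
\item[\emph{(a)}] each is ruled over $\Sigma$ with Euler number $e$;
\item[\emph{(b)}] each is genuine and has finite symmetry group in $\OO(8)$;
\item[\emph{(c)}] their volumes tend to infinity;
\item[\emph{(d)}] each lies in a smooth family of embedded associative 3-folds satisfying \emph{(a)} and \emph{(b)}, and the dimensions of these families tend to infinity.
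\end{itemize}
\end{thm}

For instance $\Sph^3$, $\Sph^1\times\Sph^2$, $T^3$ and every lens space $L(n,1)$ occur. Volume is constant in a smooth family of compact minimal submanifolds, so each bundle occurs in infinitely many deformation classes.

The closest earlier work is that of Fox \cite{Fox}. He described ruled associative 3-folds by minimal surfaces in $\Sph^6$ together with holomorphic data, and obtained Cayley cones whose links are circle bundles over surfaces of higher genus. Ball and Madnick \cite{BM} found associative circle bundles of every genus in the squashed 7-spheres. To our knowledge, it was not known which bundles occur in the round sphere, or which have genuine embeddings.

Our starting point, Proposition \ref{ruledprop}, is an explicit form of Fox's construction for superminimal surfaces, which we prove directly. The new ingredients are a family of highly ramified curves, which lets us prescribe the Euler number, and a general position argument, which gives embeddedness and (b).

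\medskip

Kawai computed the infinitesimal deformations of $A_3$ in \cite{Kawai1}. In \cite{Kawai2} he showed that they are unobstructed to second order, and left the following open.

\begin{qnB}
Do the infinitesimal deformations of $A_3$ integrate, and do they lead to new examples?
\end{qnB}

\begin{thm}\label{spherethm}
\emph{(a)} For each $k\geq1$, Example \ref{sphereex} gives an explicit embedded genuine associative 3-sphere $S_k$ of volume $2\pi^2(4k+3)$. Up to the action of $\Spin(7)$, we have $S_1=A_3$.

\emph{(b)} Near $A_3$, the moduli space of associative 3-folds is a smooth manifold of dimension $34$, all of whose members are ruled and genuine. Every infinitesimal associative deformation of $A_3$ is integrable.
\end{thm}

Our last question concerns the induced metric. Global isometric deformations are considered in \cite[Theorem 1.3]{Lotay} for associative 3-folds which are ruled over $\Sph^2$ and satisfy Chen's equality. Positive genus is left there as a period problem.

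\begin{qnC}
Can an associative 3-fold ruled over a surface of positive genus be deformed isometrically?
\end{qnC}

Without imposing Chen's equality, we give a positive answer for every genus and conformal type. Here \emph{congruent} means equal up to $\OO(8)$ and reparametrisation.

\begin{thm}\label{isomthm}
For every compact Riemann surface $\Sigma$ there is an embedded genuine associative 3-fold, ruled over $\Sigma$, which lies in an $\Sph^1$-family of isometric associative immersions. Each congruence class occurs only finitely many times in the family, and the family contains an arc of pairwise non-congruent embeddings.
\end{thm}

\section{The $\Spin(7)$ structure and horizontal curves}

We begin by fixing notation.

\begin{dfn}
Identify $\R^8$ with $\C^4$, with K\"ahler form $\omega_0$ and holomorphic volume form $\Omega_0$. The \emph{Cayley form} is $\Phi_0=\frac12\omega_0^2+\Re\Omega_0$, and its stabilizer is $\Spin(7)$. An oriented 4-plane is \emph{Cayley} if $\Phi_0$ restricts to its volume form. In particular, complex 2-planes are Cayley.
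\end{dfn}

On $\C^8=\R^8\otimes\C$ we have the complex bilinear form $(\,,)$ and the Hermitian form $\langle y,y'\rangle=(y,\bar y')$. The symbol $\perp$ refers to the former and $\ominus$ to the latter. On an isotropic subspace of $\C^8$, the map $\sqrt2\Re$ to $\R^8$ is an isometric injection.

Let $G=\Spin(7,\C)$ have Lie algebra $\mathfrak g$. By \cite[Proposition 1.1]{BryantOct}, restated in \cite[Proposition 4.1]{Lotay}, there is a unitary basis $\e_0$, $\e=(\e_1,\e_2,\e_3)$ of the $(1,0)$-vectors such that, in the basis $(\e_0,\e,\bar\e_0,\bar\e)$, the algebra $\mathfrak g$ consists of the matrices
\begin{equation}\label{geq}
\begin{pmatrix}
\rho&-\mathbf r^{\rm T}&0&-\mathbf s^{\rm T}\\
\mathbf q&\kappa&\mathbf s&[\mathbf p]\\
0&-\mathbf p^{\rm T}&-\rho&-\mathbf q^{\rm T}\\
\mathbf p&[\mathbf s]&\mathbf r&-\kappa^{\rm T}
\end{pmatrix},\qquad \mathbf p,\mathbf q,\mathbf r,\mathbf s\in\C^3,\quad \Tr\kappa=-\rho,
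\end{equation}
where $[\mathbf p]y=y\times\mathbf p$. The real form $\mathfrak{spin}(7)$ is given by $\mathbf r=\bar{\mathbf q}$, $\mathbf s=\bar{\mathbf p}$ and $\bar\kappa^{\rm T}=-\kappa$.

We use two standard facts. The group $G$ is transitive on the complex sphere $\Sph_\C=\{y\in\C^8:(y,y)=1\}$. The quadric $\Q\subseteq\C\P^7$ of isotropic lines is $\Spin(7)/{\rm U}(3)$.

\begin{dfn}
The stabilizer of $[\e_0]\in\Q$ in $G$ is connected and has Lie algebra $\{\mathbf p=\mathbf q=0\}$. It therefore preserves the isotropic 4-plane $\Span(\e_0,\bar\e_1,\bar\e_2,\bar\e_3)$. Translating this plane by $G$ gives a holomorphic bundle of isotropic 4-planes $U(\psi)\supset\psi$ over $\Q$. We set
$$V^+=\bar\psi\oplus(U\ominus\psi),\qquad V^-=\overline{V^+}.$$
\end{dfn}

\begin{lem}\label{pointlem}
\emph{(a)} If $Y$ is a complex 2-plane in $V^+$ or $V^-$, then $\Re Y$, with the orientation of $Y$, is Cayley.

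\emph{(b)} The line bundles $\det U$ and $\psi^{2}$ on $\Q$ are isomorphic.
\end{lem}

\begin{proof}
By homogeneity take $\psi=[\e_0]$. Then $V^-$ and $V^+$ are the spaces of $(1,0)$- and $(0,1)$-vectors. Conjugation preserves the orientation of a complex 2-plane, so (a) follows. For (b), the stabilizer acts on $\det U$ with weight $\rho-\Tr\kappa=2\rho$.
\end{proof}

\begin{dfn}
Let $\Sigma$ be a compact connected Riemann surface. A non-constant holomorphic map $\psi:\Sigma\to\Q$ is \emph{horizontal} if the derivatives of its local lifts lie in $U(\psi)$. We regard $\psi$ and $U$ as subbundles of $\Sigma\times\C^8$, and write $D=-\deg\psi$ for the degree of the curve. Let $T$ be the rank 2 holomorphic subbundle generically spanned by $\psi$ and $\psi'$, so that $\psi\subset T\subset U$. We call $\psi$ \emph{full} if it lies in no hyperplane.
\end{dfn}

Horizontal curves are the twistor lifts of superminimal surfaces in $\Sph^6$, though we shall not need this. The group $G$ acts on them, preserving the isomorphism classes of $\psi\subset T\subset U$.

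\begin{ex}\label{chartex}
Exponentiate the matrix \eqref{geq} with $\mathbf p=a$, $\mathbf q=b$ and all other parameters zero. This sends $\e_0$ and $c\cdot\bar\e$, for $c\in\C^3$, to
\begin{equation}\label{charteq}
\begin{aligned}
\psi&=\e_0+a\cdot\bar\e+b\cdot\e-(a\cdot b)\bar\e_0,\\
u(c)&=c\cdot\bar\e+(c\times a)\cdot\e-(b\cdot c)\bar\e_0.
\end{aligned}
\end{equation}
Thus $(a,b)$ is a chart on $\Q$ in which $U$ is spanned by $\psi$ and the $u(c)$. A curve is horizontal precisely when
\begin{equation}\label{horeq}
\d b=\d a\times a.
\end{equation}
In that case $\psi'=u(a')$, and $u(c)'=u(c')$ whenever $c$ is parallel to $a'$. In particular $\psi''\in U$. Any point of $\Q$ can be moved into this chart, so for every horizontal curve the derivatives of sections of $T$ lie in $U$.
\end{ex}

\section{The structure equations}

Let $\psi$ be horizontal and choose a local unitary frame $f_0,f_1,f_2,f_3$ of $U$ with $f_0\in\psi$ and $f_1\in T$. The bundles $\psi,T,U$ are holomorphic, $U$ is isotropic, and $\d f_0,\d f_1$ take values in $U$. Hence there are $(1,0)$-forms $\alpha,\beta_2,\beta_3,\gamma$ such that
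\begin{equation}\label{structeq}
\begin{aligned}
\d f_0&\equiv\alpha f_1&&\bmod f_0,\\
\d f_1&\equiv-\bar\alpha f_0+\beta_2f_2+\beta_3f_3&&\bmod f_1,\\
\d f_2&\equiv-\bar\beta_2f_1+\gamma\bar f_3,\qquad
\d f_3\equiv-\bar\beta_3f_1-\gamma\bar f_2&&\bmod f_2,f_3.
\end{aligned}
\end{equation}
The forms $\alpha$ and $\beta=(\beta_2,\beta_3)$ represent holomorphic bundle maps $\psi\to T/\psi\otimes K_\Sigma$ and $T/\psi\to U/T\otimes K_\Sigma$.

For a vector-valued $(1,0)$-form $\xi$, put $\|\xi\|^2=\frac i2\int_\Sigma\sum_j\xi_j\wedge\bar\xi_j$. The Chern--Weil formula for a subbundle of a trivial bundle gives $\|\alpha\|^2=-\pi\deg\psi$ and $2\|\gamma\|^2=-\pi\deg U$. By Lemma \ref{pointlem}(b),
\begin{equation}\label{normeq}
\|\alpha\|^2=\|\gamma\|^2=\pi D.
\end{equation}

\begin{dfn}
Define rank 2 bundles $W^\pm\subset V^\pm$ over $\Sigma$ by
$$W^+=\Span(\bar f_0,f_1),\qquad W^-=\Span(\bar f_2,\bar f_3).$$
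Projecting $\d$ gives a unitary connection $\nabla$, and so a holomorphic structure, on each. As holomorphic bundles,
$$W^+\cong\psi^*\oplus T/\psi,\qquad W^-\cong(U/T)^*.$$
We write $W$ and $V$ when the sign is immaterial, and define $x:W\to\R^8$ by $x(v)=\sqrt2\Re v$.
\end{dfn}

By \eqref{structeq}, a section $v$ of $W$ satisfies $\d v=\nabla v+\nu(v)+\overline{\theta(v)}$, where
\begin{align*}
\nu(v)&=c_1(\beta_2f_2+\beta_3f_3),&\theta(v)&=\alpha(\bar c_0f_1-\bar c_1\bar f_0)&&\text{if }v=c_0\bar f_0+c_1f_1,\\
\nu(v)&=-(c_2\beta_2+c_3\beta_3)\bar f_1,&\theta(v)&=\gamma(\bar c_2\bar f_3-\bar c_3\bar f_2)&&\text{if }v=c_2\bar f_2+c_3\bar f_3.
\end{align*}
Both are $(1,0)$-forms. The form $\nu(v)$ is linear in $v$ with values in $V\ominus W$, and $\theta(v)$ is antilinear in $v$ with values in $W\ominus\C v$. Taking real parts gives
\begin{equation}\label{dxeq}
\d\big(x(v)\big)=\sqrt2\Re\big(\nabla v+\theta(v)+\nu(v)\big).
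\end{equation}

\begin{dfn}
Let $\ell\subset W$ be a holomorphic line subbundle. Orient its unit circle bundle $S(\ell)$ as the boundary of the disc bundle, and put $A(\ell)=x(S(\ell))\subseteq\Sph^7$. For a local holomorphic section $v$ of $\ell$, let $h(v)$ be the component of $\nabla v$ in $W\ominus\ell$. This $(1,0)$-form depends linearly and pointwise on $v$. Set
$$\Theta(v)=h(v)+\theta(v)+\nu(v).$$
\end{dfn}

\begin{prop}\label{ruledprop}
The map $x:S(\ell)\to\Sph^7$ sends fibres to great circles, and is an immersion at $v\in\ell_p$ if and only if $\Theta(v)\neq0$. At such points it is associative, and its cone has tangent plane
\begin{equation}\label{Peq}
P=\Re\big(\C v\oplus\Theta(v)(T_p\Sigma)\big).
\end{equation}
If it is an immersion everywhere, its volume is $2\pi^2(2D-\deg\ell)$.
\end{prop}

\begin{proof}
By \eqref{dxeq}, the differential of $x:\ell\to\R^8$ at $v$ has image \eqref{Peq}. As $\Theta(v)$ has type $(1,0)$, it is either zero or a complex isomorphism of $T_p\Sigma$ with a line in $V\ominus\C v$. In the second case $P$ is Cayley, with the stated orientation, by Lemma \ref{pointlem}(a).

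For a unit vector $v$ we have $\Theta(e^{iq}v)=e^{iq}(h+\nu)(v)+e^{-iq}\theta(v)$. Integrating over $q$ removes the cross terms, so the volume is $2\pi(\|h+\nu\|^2+\|\theta\|^2)$. The Chern--Weil formula gives $\pi\deg\ell=\|\theta\|^2-\|h+\nu\|^2$, and $\|\theta\|^2=\pi D$ by \eqref{normeq}.
\end{proof}

\begin{note}
These 3-folds belong to the general family of \cite[\S7]{Fox}. The degree of a ruling is also studied in \cite[\S8]{Fox}.
\end{note}

\section{Horizontal curves of arbitrary genus}

To realise a prescribed Euler number, we need $W$ to have many line subbundles of that degree. Superminimal immersions of arbitrary compact Riemann surfaces were constructed by Bryant \cite{BryantOct,BryantS4} and Hano \cite{Hano}. We require in addition a large and carefully placed ramification.

\begin{prop}\label{curveprop}
Let $\Sigma$ have genus $g$. There is a constant $c_\Sigma$ such that, for infinitely many positive integers $m$, there is a horizontal curve $\psi:\Sigma\to\Q$ of degree $D=3m+4g+3$ with the following properties:
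\begin{itemize}
\item[\emph{(a)}] $\psi$ is full and $p\mapsto T_p$ is generically injective;
\item[\emph{(b)}] $W^-$ is an extension of line bundles of degrees $m+c_\Sigma$ and $m-c_\Sigma$.
\end{itemize}
\end{prop}

\begin{proof}
Fix a point $\infty\in\Sigma$. Choose meromorphic functions $\phi_2,\phi_3$ whose only pole is at $\infty$, of orders $2g+1$ and $2g+2$, and put $\phi=(1,\phi_2,\phi_3)$. The orders are coprime, so $[\phi]:\Sigma\to\C\P^2$ is generically injective.

Given $n\geq3$, choose meromorphic 1-forms whose only pole is at $\infty$, of orders $n,n+1,\ldots,n+12g$, and let $\eta$ range over their span. A form with a single pole has no residue. Exactness of $\phi\eta$ is therefore $6g$ linear conditions, and holds on a subspace of dimension at least $6g+1$. On this subspace, the primitive $a$ of $\phi\eta$ vanishing at a fixed base point depends linearly on $\eta$. Exactness of $\d a\times a$ is then $6g$ homogeneous quadratic conditions, which have a solution $\eta\neq0$.

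We have thus solved \eqref{horeq} by meromorphic $a$ and $b$ with poles only at $\infty$. Let $m+1\geq n$ be the pole order of $\eta$. The components of $a$ have pole orders
$$(n_1,n_2,n_3)=(m,\;m+2g+1,\;m+2g+2).$$
For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, the leading term of $b_i$ is that of $\frac{n_j-n_k}{n_j+n_k}a_ja_k$. Since
$$\sum_{\rm cyclic}\frac{n_j-n_k}{n_j+n_k}=-\prod_{\rm cyclic}\frac{n_j-n_k}{n_j+n_k}\neq0,$$
the function $a\cdot b$ has pole order $n_1+n_2+n_3$. The eight components of $\psi$ in \eqref{charteq} therefore have the distinct pole orders
$$0<n_1<n_2<n_3<n_1+n_2<n_1+n_3<n_2+n_3<n_1+n_2+n_3.$$
Hence $\psi$ is full and $D=n_1+n_2+n_3$. Away from $\infty$ we have $T=\Span(\psi,u(\phi))$, which determines $[\phi]$. This proves (a).

At $\infty$ the vanishing sequence of $\psi$ begins $0,n_1,n_2$. So $\alpha$ vanishes there to order $m-1$ and $\beta$ to order $2g$. Elsewhere, by Example \ref{chartex}, $\alpha$ has the same zeros as $\eta$, of which there are $2g-1+m$, and $\beta$ has the same zeros as $\d\phi$. Counting the zeros of $\alpha$ gives $\deg T/\psi=2m-D=-m-4g-3$. Then $\deg U=-2D$ gives $\deg U/T=-2m$.

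The number of zeros of $\beta$ does not depend on $m$. The line subbundle of $U/T$ generated by the image of $\beta$ therefore has degree $-m+c_\Sigma$, with $c_\Sigma$ independent of $m$. The quotient has degree $-m-c_\Sigma$, and dualising gives (b).
\end{proof}

We next control the points of $\Sph^7$ at which two rulings could meet.

\begin{dfn}
For a horizontal curve, consider the real 4-planes
$$\Pi^+_p=\Re W^+_p=\Re T_p,\qquad\Pi^-_p=\Re W^-_p=\R^8\cap T_p^\perp.$$
We call $\psi$ \emph{admissible} if it is full and both semi-algebraic sets
$$\Delta^\pm=\{(p,p',z):p\neq p',\ z\in\Sph^7\cap\Pi_p^\pm\cap\Pi^\pm_{p'}\}$$
have real dimension at most 3.
\end{dfn}

The next proof is a real version of Kleiman's argument for general translates \cite{Kleiman}.

\begin{prop}\label{admprop}
If $\psi$ satisfies Proposition \ref{curveprop}(a), then $M\psi$ is admissible for almost every $M\in G$.
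\end{prop}

\begin{proof}
For $j=0,1,2$, the pairs $p\neq p'$ with $\dim T_p\cap T_{p'}=j$ form a set of complex dimension at most $2-j$. For $j=2$ this is generic injectivity. For $j=1$, failure would mean that any two tangent lines of $\psi$ meet. They would then be coplanar or concurrent, and either forces $\psi$ to be a plane curve.

Let $Y$ be a complex variety of dimension at most 5 with an algebraic map $y:Y\to\Sph_\C$. Since $G$ is transitive on $\Sph_\C$, in which $\Sph^7$ has real codimension 7, the set $\{(M,\xi)\in G\times Y:My(\xi)\in\Sph^7\}$ has real dimension at most $\dim_\R G+3$. So for almost every $M$,
\begin{equation}\label{kleq}
\dim_\R\{\xi\in Y:My(\xi)\in\Sph^7\}\leq3.
\end{equation}

For $\Delta^-$, take $Y=\{(p,p',y):p\neq p',\ y\in\Sph_\C\cap T_p^\perp\cap T_{p'}^\perp\}$. Its dimension is at most $(2-j)+(3+j)=5$, and the set in \eqref{kleq} is identified with $\Delta^-$ for $M\psi$.

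A point of $\Delta^+$ for $M\psi$ has $z=\Re Mw=\Re Mw'$ for unique $w\in T_p$ and $w'\in T_{p'}$. The points with $w=w'$ form a set of real dimension at most $2(2-j)+2j-1=3$. If $w\neq w'$, then $iM(w-w')$ is real and non-zero. After rescaling $(w,w')$ by a unique positive number, $y=i(w-w')$ lies in $\Sph_\C$ and $My\in\Sph^7$. The quadruples $(p,p',w,w')$ with $i(w-w')\in\Sph_\C$ form a variety of dimension at most 5, so \eqref{kleq} applies again.
\end{proof}

\section{Embedded examples}

We now show that suitable line subbundles of $W$ give embedded genuine 3-folds. For use in \S\ref{isom}, define a holomorphic endomorphism $\sharp$ of $W^+$ by
$$(c_0\bar f_0+c_1f_1)^\sharp=-ic_0\bar f_0+ic_1f_1,$$
and put $x^\sharp(v)=x(v^\sharp)$.

\begin{prop}\label{genprop}
Let $\psi$ be admissible. Let $L$ be a holomorphic line bundle such that $\Hom(L,W)$ is an extension of line bundles of degree at least $2g+129$. Then $H=H^0(\Sigma,\Hom(L,W))$ contains a non-empty open set of nowhere vanishing sections $\sigma$ such that, for $\ell=\sigma(L)$:
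\begin{itemize}
\item[\emph{(a)}] $x:S(\ell)\to\Sph^7$ is an embedding, and $\nu$ is not identically zero on $\ell$;
\item[\emph{(b)}] $A(\ell)$ is genuine and has finite symmetry group in $\OO(8)$;
\item[\emph{(c)}] if $W=W^+$, no field $Bx+\tau x^\sharp$ with $0\neq(B,\tau)\in\mathfrak{so}(8)\oplus\R$ is everywhere tangent to $A(\ell)$.
\end{itemize}
\end{prop}

\begin{proof}
The degree hypothesis gives $H^1(\Hom(L,W)(-2p_1-\cdots-2p_{65}))=0$ for any points $p_i$. So we may prescribe the 1-jets of $\sigma$ at any 65 distinct points.

\smallskip\noindent\emph{Step 1: almost every $\sigma$ gives an embedding.}
Vanishing at a given point is 4 real conditions on $\sigma$, so almost every $\sigma$ vanishes nowhere.

The map $x$ is injective on each $W_p$. A double point of $x|_{S(\ell)}$ therefore gives $(p,p',z)\in\Delta^\pm$. This triple determines $v\in W_p$ and $v'\in W_{p'}$ with $x(v)=x(v')=z$, and $\sigma$ must take values in $\C v$ at $p$ and in $\C v'$ at $p'$. These conditions define a subspace of $H$ of real codimension 4. As $\dim\Delta^\pm\leq3$, the union of these subspaces has measure zero.

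If $x$ is not an immersion at $v\in S(\ell)$, then $\nu(v)=0$ and $h(v)=-\theta(v)$. Since $\psi$ is full, $\beta$ has finitely many zeros, and away from them $\ker\nu$ is a line in $W_p$. So the unit vectors $v\in W$ with $\nu(v)=0$ form a set of dimension at most 3. For each such $v\in W_p$, after trivialising $L$ near $p$, the conditions on $\sigma$ are
$$\sigma(p)=\kappa v\ \text{ for some }\kappa\in\C,\qquad\nabla\sigma|_p\equiv-\kappa\,\theta(v)\bmod v.$$
They again define a subspace of real codimension 4. Hence the $\sigma$ giving embeddings form an open set of full measure.

\smallskip\noindent\emph{Step 2: three linear conditions on jets.}
The 1-jet of a holomorphic line subbundle at $p$ is a triple $j=(p,\ell_p,h)$. Let $\mathcal J$ be the manifold of jets with $\nu|_{\ell_p}\neq0$. For $j\in\mathcal J$ and $0\neq v\in\ell_p$, formula \eqref{Peq} defines a 4-plane $P(j,v)$.

Fix $v$ with $\nu(v)\neq0$ and let $h$ vary. The planes $P(j,v)$ then intersect in $\Re\C v$, and span the 6-plane $\Re(W_p\oplus\nu(v)(T_p\Sigma))$. By \eqref{dxeq}, this 6-plane is the image of the differential of $x:W\to\R^8$ at $v$.

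For $j\in\mathcal J$ consider the following linear conditions, each imposed for all non-zero $v\in\ell_p$:
\begin{itemize}
\item[(i)] $(y,x(v))=0$, on $y\in\R^8$;
\item[(ii)] $\varpi(x(v),P(j,v))=0$, on $\varpi\in\Lambda^2(\R^8)^*$;
\item[(iii)] $Bx(v)+\tau x^\sharp(v)\in P(j,v)$, on $(B,\tau)\in\mathfrak{so}(8)\oplus\R$, where $\tau=0$ if $W=W^-$.
\end{itemize}
We claim that if they hold for \emph{all} $j\in\mathcal J$, then $y=0$, $\varpi$ is degenerate and $(B,\tau)=0$.

First, the fibres of $W$ span $\C^8$. For $W^+$ this is fullness. For $W^-$, take a constant subspace containing $f_2$ and $f_3$ at every point. By the $(0,1)$-parts of \eqref{structeq}, it contains $f_1$ and then $f_0$, so it is $\C^8$. Thus (i) gives $y=0$.

Next, (ii) says that the 1-form $\varpi(x,\d x)$ vanishes on the open set $\{\nu\neq0\}$ of $W$. Its exterior derivative vanishes too. So $\varpi$ vanishes on a 6-plane in $\R^8$ and is degenerate.

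Finally, (iii) and continuity give $Bx(v)+\tau x^\sharp(v)\in\Re\C v$ for every $v\in W$. Hence $B$ preserves $\Re W_p$, and $B+\tau\sharp$ induces a real skew endomorphism $R$ of $W_p$ with $Rv\in i\R v$ for all $v$. Every vector is an eigenvector of $iR$, so $R=i\mu(p)$ for a real number $\mu(p)$. The complexification of $B$ therefore acts on $W_p$ as $i\mu(p)-\tau\sharp$.

For $W^-$, the continuous function $i\mu$ takes values among the eigenvalues of $B$, so it is constant. The fibres span $\C^8$, so $B$ is scalar and hence zero. For $W^+$, the same argument applied to $B\bar f_0=i(\mu+\tau)\bar f_0$ gives $B=0$ and $\mu+\tau=0$. Then $Bf_1=i(\mu-\tau)f_1$ gives $\tau=0$. This proves the claim.

\smallskip\noindent\emph{Step 3: interpolation.}
For one of the three conditions, let $K_j$ be the space of solutions at $j$, and let $K=\bigcap_{j\in\mathcal J}K_j$. A vector outside $K$ lies outside $K_j$ for a non-empty open set of $j$. We may therefore choose jets one at a time, over distinct points of $\Sigma$, each lowering the dimension of the intersection of the $K_j$ until it reaches $K$. At most $8+28+29=65$ jets suffice for all three conditions. By compactness of the unit sphere in a complement to $K$, all nearby jets also cut out $K$.

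The $\sigma$ for which $\sigma(L)$ has such nearby jets at the chosen points form a non-empty open subset of $H$. Intersect it with the set from Step 1. For the resulting $\ell$, the cone on $A(\ell)$ spans $\R^8$, no non-degenerate constant 2-form vanishes on it, and no non-zero element of $\mathfrak{so}(8)$ is tangent to it; moreover (c) holds. Thus the symmetry group is finite and the cone is not Lagrangian. Nor is it complex, since an orthogonal complex structure lies in $\mathfrak{so}(8)$ and is tangent to every cone which is complex for it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take any line bundle $L$ of degree $e$. Take the curves of Proposition \ref{curveprop}, made admissible by Proposition \ref{admprop}. Then $\Hom(L,W^-)$ is an extension of line bundles of degrees $m-e\pm c_\Sigma$, so Proposition \ref{genprop} applies for large $m$. Together with Proposition \ref{ruledprop} this gives (a) and (b). The volume is $2\pi^2(6m+8g+6-e)$, which gives (c).

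By Riemann--Roch, $\P(H)$ has complex dimension $2m-2e+1-2g$. A variation $\dot\sigma$ of $\sigma$ moves $x(v)$ inside $\Re W_p$, and $P\cap\Re W_p=\Re\ell_p$ wherever $\nu|_\ell\neq0$. If the variation is everywhere tangent to $A(\ell)$, then $\dot\sigma$ takes values in $\ell$, and so is a constant multiple of $\sigma$. An open subset of $\P(H)$ therefore immerses into the space of submanifolds, which gives (d).
\end{proof}

\section{Associative 3-spheres}

We turn to explicit examples. Let $I\subset\C^8$ be the isotropic 4-plane with unitary basis $(\e_0,\bar\e_1,\bar\e_2,-\e_3)$.

\subsection{An infinite sequence}

\begin{ex}\label{sphereex}
For $k\geq1$, put $c=\sqrt{2k+1}$. The functions $a=(ct^k,ct^{k+1},0)$ and $b=(0,0,-t^{2k+1})$ solve \eqref{horeq}. They define the horizontal curve
$$\psi_k(t)=(1,\ ct^k,\ ct^{k+1},\ t^{2k+1})\in I,\qquad t\in\C\P^1,$$
of degree $2k+1$. Let $\ell=T\ominus\psi_k$ be the second summand of $W^+$, and set $S_k=A(\ell)$.

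The form $\beta$ has no zeros, while $\alpha$ vanishes to order $k-1$ at $0$ and $\infty$ and nowhere else. Hence $\nu$ is nowhere zero on $\ell$, and $\deg\ell=-1$. By Proposition \ref{ruledprop}, $S_k$ is an immersed associative 3-sphere of volume $2\pi^2(4k+3)$.
\end{ex}

\begin{remark}
The curves $\ell:\C\P^1\to\P(I)$ are null-torsion curves in the nearly K\"ahler $\C\P^3$, in the sense of Xu \cite{Xu}, and $S_k$ is the Hopf lift of $\ell$.
\end{remark}

\begin{prop}\label{sphereprop}
Each $S_k$ is embedded and genuine.
\end{prop}

\begin{proof}
Since $\Re$ is injective on $I$, embeddedness amounts to injectivity of $t\mapsto\ell_t$. At $t=0$ and $t=\infty$, the line $\ell_t$ is the second and third coordinate axis respectively. Otherwise it is spanned by
$$F=t\psi_k'-\mu\psi_k=\big(-\mu,\ c(k-\mu)t^k,\ c(k+1-\mu)t^{k+1},\ (2k+1-\mu)t^{2k+1}\big),$$
where $\mu=\langle t\psi_k',\psi_k\rangle/|\psi_k|^2\in(0,2k+1)$. In particular $F_0$ and $F_3$ are non-zero. The quantity $y=\mu-k-\frac12$ is an odd, strictly increasing function of $\log r$, where $r=|t|$. We compute
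$$\frac{F_1F_2}{F_0F_3}=c^2\,\frac{y^2-\frac14}{y^2-(k+\frac12)^2},\qquad
\left|\frac{F_3}{F_0}\right|=\frac{r+(k+1)r^{2k+1}+kr^{2k+3}}{k+(k+1)r^2+r^{2k+2}}.$$
The first ratio determines $y^2$, and so $|\log r|$. In the second, the numerator minus the denominator is
$$(r-1)+(k+1)(r^{2k+1}-r^2)+(k-1)(r^{2k+3}-1)+(r^{2k+3}-r^{2k+2}),$$
which has the sign of $r-1$. Thus $\ell_t$ determines $r$. It then determines $t^{2k+1}$ and at least one of $t^k$ and $t^{k+1}$, and hence $t$.

By \eqref{structeq}, the span of the lines $\ell_t$ contains $\psi_k$ and so equals $I$. Hence $S_k$ spans $\R^8$. A smooth link of a complex cone is a circle bundle of Euler number $-d$ over a curve of degree $d$, so it is a 3-sphere only if the cone is a plane. Therefore the cone on $S_k$ is not complex.

Suppose that a constant 2-form $\varpi$ vanishes on the cone. Choose $f_2$ so that $\beta_3=0$; then $f_0,f_1,f_2\in I$. At $x=\sqrt2\Re(e^{iq}f_1)$, the complexified tangent plane contains $f_1$, $\bar f_1$ and the values of $e^{iq}\d f_1+e^{-iq}\d\bar f_1$. Letting $q$ vary gives
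$$\varpi(f_1,\bar f_1)=\varpi(f_1,\d f_1)=\varpi(f_1,\d\bar f_1)=0.$$
Separating types in \eqref{structeq}, we find $\varpi(f_1,f_0)=\varpi(f_1,f_2)=\varpi(f_1,\bar f_0)=0$. Differentiating the first and last of these yields $\varpi(f_0,f_2)=\varpi(f_0,\bar f_0)=0$. So $\varpi$ vanishes on a 3-plane in $I$, and $\varpi(\psi_k(t),\overline{\psi_k(t)})=0$ for all $t$. By polarisation $\varpi(I,\bar I)=0$. Hence $\varpi$ is degenerate, and the cone is not Lagrangian.
\end{proof}

\subsection{Deformations of $A_3$}

We write $S^n=S^n\C^2$ for the irreducible representations of $\SU(2)$. The curve $\psi_1$ is the standard twisted cubic in $I\cong S^3$.

\begin{lem}\label{stablem}
The subalgebra of $\mathfrak g$ preserving $I$ acts on $I$ with 5-dimensional kernel and with image $\C\oplus\mathfrak{sp}(4,\C)=S^0\oplus S^2\oplus S^6$. The symmetry group $\SU(2)$ of $\psi_1$ lies in $\Spin(7)$, and $S_1$ is $\Spin(7)$-congruent to $A_3$.
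\end{lem}

\begin{proof}
In \eqref{geq}, the subalgebra is $\{\mathbf q_1=\mathbf q_2=\mathbf p_3=\kappa_{13}=\kappa_{23}=0\}$. The kernel has parameters $\mathbf r_1,\mathbf r_2,\mathbf s_3,\kappa_{31},\kappa_{32}$, so the image has dimension 11. It preserves the contact structure $\d b_3=a_2\d a_1-a_1\d a_2$ on $\P(I)$ given by \eqref{horeq}, and so equals $\C\oplus\mathfrak{sp}(4,\C)$. The real elements of the subalgebra give its 11-dimensional unitary part $\mathfrak u(1)\oplus\mathfrak{sp}(2)$.

Up to scale, there is only one symplectic form on $I$ for which the twisted cubic is a contact curve. This form is thus $\SU(2)$-invariant, and so $\SU(2)\subset\Spin(7)$.

Now $S_1$ is an orbit of this group, which acts irreducibly on $\R^8$. Such a subgroup of $\Spin(7)$ is unique up to conjugacy, since it must act on $\R^7$ as $\R^5\oplus\R\oplus\R$. By \cite[\S5.3]{Lotay}, its only associative orbit of volume $14\pi^2$ is $A_3$.
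\end{proof}

\begin{remark}
In particular $A_3$ is ruled, contrary to a remark in \cite[\S6]{Lotay}. In the coordinates used there, the ruling through the base point is the great circle $\frac1{\sqrt2}(0,e^{iq},ie^{-iq},0)$.
\end{remark}

For $\psi_1$, the bundle $\Hom(T/\psi,\psi^*)$ is $\mathcal O(4)$. Given $M\in G$ and $s\in H^0(\mathcal O(4))\cong\C^5$, the graph of $s$ is a holomorphic line subbundle of the bundle $W^+$ of $M\psi_1$. For $(M,s)$ near $(1,0)$, Proposition \ref{ruledprop} gives a smooth family of ruled associative deformations of $S_1$.

\begin{prop}\label{rankprop}
The normal fields of this family at $(1,0)$ span a real vector space of dimension at least $34$.
\end{prop}

\begin{proof}
Let $e_0=f_0$, $e_1=f_1$, $e_2=f_2$, $e_3$ be the unitary osculating frame of $\psi_1$ in $I$, with $\beta_3=0$. It is a basis of weight vectors for the stabilizer of the point in $\SU(2)$. A tangent vector $(Z,s)\in\mathfrak g\oplus\C^5$ varies $e_1$, modulo $e_1$, by
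$$\dot e_1=-\overline{\langle Ze_0,e_1\rangle}\,e_0+\langle Ze_1,e_2\rangle e_2+\langle Ze_1,e_3\rangle e_3+\sum_{j=0}^3(Ze_1,e_j)\bar e_j+s\bar e_0.$$
Here the first term keeps $e_1$ orthogonal to $e_0$, and $s$ is written in the local frame.

Suppose that $\Re(e^{iq}\dot e_1)$ is everywhere tangent to the cone. Then, modulo $\Re\C e_1$, it equals $\Re(e^{iq}\d e_1(\zeta))$ for some $\zeta=\zeta(p,q)\in T_p\Sigma$. Identifying $\R^8$ with $I$ and comparing the components along $e_0,e_2,e_3$ gives
\begin{align*}
\alpha(\zeta)&=\langle Ze_0,e_1\rangle-e^{2iq}\big((Ze_1,e_0)+s\big),\\
\beta_2(\zeta)&=\langle Ze_1,e_2\rangle+e^{-2iq}\overline{(Ze_1,e_2)},\\
0&=\langle Ze_1,e_3\rangle+e^{-2iq}\overline{(Ze_1,e_3)}.
\end{align*}
The $(1,0)$-forms $\alpha$ and $\beta_2$ vanish nowhere, so their ratio is a non-zero function of $p$ alone. Comparing Fourier modes in $q$, we obtain at every point
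$$(Ze_1,e_2)=0,\qquad s=-(Ze_1,e_0),\qquad\langle Ze_1,e_3\rangle=0.$$

The vector $e_1\wedge e_2$ has non-zero components in both summands of $\Lambda^2I=S^4\oplus S^0$, so its $\SU(2)$-translates span $\Lambda^2I$. Hence the skew form $(Z\,\cdot,\cdot)$ vanishes on $I$. That is, $Z$ preserves $I$, and so $s=0$.

The functional $Z\mapsto\langle Ze_1,e_3\rangle$ has weight $\pm4$, so it vanishes on $S^0\oplus S^2$. It is non-zero on $\mathfrak{sp}(4,\C)$, and hence on $S^6$. As all its translates vanish on $Z$, the restriction $Z|_I$ lies in $S^0\oplus S^2$. By Lemma \ref{stablem}, such $Z$ form a space of complex dimension $4+5=9$. The real rank is therefore at least $2(21+5-9)=34$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spherethm}]
Part (a) follows from Example \ref{sphereex}, Proposition \ref{sphereprop} and Lemma \ref{stablem}.

For (b) we use Kawai's computation \cite[\S6]{Kawai1} that the space $\mathcal K$ of infinitesimal associative deformations of $A_3$ has real dimension 34. The Kuranishi model (see \cite[\S3]{Kawai2}) identifies the associative 3-folds near $A_3$ with the zeros of a smooth map defined near $0\in\mathcal K$. By Proposition \ref{rankprop}, our family maps to $\mathcal K$ with surjective derivative. The zero set thus contains a neighbourhood of $0$, and consists of members of our family. Finally, being genuine is an open condition, because the spaces of hyperplanes and of orthogonal complex structures are compact.
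\end{proof}

\section{Isometric deformations}\label{isom}

We now use $W^+$ to construct an analogue of the classical associated family $\Re(e^{it}X)$ of a minimal surface. Related families for ruled minimal submanifolds of spheres were found by Dajczer and Vlachos \cite{DV}.

\begin{prop}\label{isomprop}
Let $\ell\subset W^+$ be a holomorphic line subbundle for which $x:S(\ell)\to\Sph^7$ is an immersion. Define $X:S(\ell)\to\C^8$ by $X(c_0\bar f_0+c_1f_1)=\bar c_0f_0+c_1f_1$. Then the maps
$$x_t=\sqrt2\Re(e^{it}X),\qquad t\in\R/2\pi\Z,$$
are associative immersions which all induce the same metric. Moreover $x_0=x$ and $\partial_tx_t|_{t=0}=x^\sharp$.
\end{prop}

\begin{proof}
The map $X$ takes values in $T$, so $\d X$ takes values in the isotropic space $U$. Hence $|\d x_t|^2=|\d X|^2$ for all $t$. The automorphism $\exp(t\sharp)$ of $W^+$ is holomorphic and unitary, and $x_t=x\circ\exp(t\sharp)$. So $x_t$ parametrises $A(\exp(t\sharp)\ell)$, which is associative by Proposition \ref{ruledprop}.
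\end{proof}

If $\ell$ is one of the two summands of $W^+$, then $x_t$ merely reparametrises $x_0$. Part (c) of Proposition \ref{genprop} will rule out all such trivial behaviour.

\begin{proof}[Proof of Theorem \ref{isomthm}]
Take an admissible curve on $\Sigma$, which exists by Propositions \ref{curveprop} and \ref{admprop}. Take $L$ of sufficiently negative degree, and let $\ell\subset W^+$ be given by Proposition \ref{genprop}. Write $A_{(t)}$ for the image of $x_t$. Then $A_{(0)}$ is embedded and genuine, and $x_t$ is an embedding for small $t$.

We first show that the $A_{(t)}$ are not all congruent. Otherwise there are non-zero $t_n\to0$ and $R_n\in\OO(8)$ with $R_nA_{(t_n)}=A_{(0)}$. A subsequence of the $R_n$ converges to a symmetry of $A_{(0)}$. Composing with its inverse, we may assume that $R_n=\exp B_n$ with $B_n\to0$. Along a further subsequence, $(B_n,t_n)/|(B_n,t_n)|$ converges to some $(B,\tau)\neq0$. For each $v\in S(\ell)$, the points $R_nx_{t_n}(v)$ lie in $A_{(0)}$ and tend to $x(v)$. Therefore $Bx+\tau x^\sharp$ is tangent to $A_{(0)}$, contradicting Proposition \ref{genprop}(c).

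Let $\mu_t$ be the push-forward by $x_t$ of the common volume measure on $S(\ell)$. Its moment tensors $\int z^{\otimes n}\,\d\mu_t(z)$ are trigonometric polynomials in $t$. Suppose that every $\OO(8)$-invariant polynomial in finitely many moment tensors were constant in $t$. Invariant polynomials separate the orbits of a compact group. By compactness, for each $t$ a single element of $\OO(8)$ would carry all the moments of $\mu_0$ to those of $\mu_t$. It would then carry $\mu_0$ to $\mu_t$, and $A_{(0)}$ to $A_{(t)}$, which we have excluded.

Some invariant is therefore a non-constant trigonometric polynomial in $t$, and it takes equal values on congruent members of the family. It takes each value finitely many times on the circle. It is also strictly monotone on an interval $(0,\delta)$, on which we may assume that every $x_t$ is an embedding.
\end{proof}

\begin{remark}
All the examples in this paper are ruled. Question A remains open for 3-manifolds which are not circle bundles.
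\end{remark}

\end{document}
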